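\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\def\R{\mathbb{R}}

\newenvironment{proof}{\noindent {\it Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf A short justification of the short-pulse equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pelinovsky and Schneider that the short-pulse
equation approximates a quasilinear Klein--Gordon equation. The error is estimated in the
laboratory frame by two standard wave energies, placed one derivative below and one derivative
above the usual level. The argument needs less regularity than the original one, and it
applies to solutions of the short-pulse equation of any size.
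\end{abstract}

\section{Introduction}

An optical pulse that contains only a few oscillations has no slowly varying envelope.
For such pulses in a cubic medium, Sch\"afer \& Wayne \cite{SW04} proposed
{\em the short-pulse equation},
\begin{equation}
\label{SP}
A_{\xi\tau} = A + (A^3)_{\xi\xi},
\end{equation}
for a real amplitude $A(\tau,\xi)$ with $\tau \geq 0$ and $\xi \in \R$. This equation is integrable
\cite{SS05} and locally well-posed in $H^s(\R)$ for $s > \frac32$ \cite{SW04,SSK10}.
Small solutions in $H^2(\R)$ are global \cite{PS10}, whereas large ones may break in
finite time \cite{LPS09}.

This article concerns the validity of (\ref{SP}) as an approximation to the quasilinear
Klein--Gordon equation
\begin{equation}
\label{KG}
u_{tt} - u_{xx} + u + (u^3)_{xx} = 0.
\end{equation}
The two models are linked by the substitution
\begin{equation}
\label{scaling}
u(t,x) = 2\epsilon U(\tau,\xi), \quad \tau = \epsilon t, \quad \xi = \frac{x-t}{2\epsilon},
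\end{equation}
which turns (\ref{KG}) into a singular perturbation of (\ref{SP}),
\begin{equation}
\label{KG-short}
U_{\tau\xi} = U + (U^3)_{\xi\xi} + \epsilon^2 U_{\tau\tau}.
\end{equation}

Approximation results for short pulses were obtained by Alterman \& Rauch \cite{AR03} for
semilinear systems and by Chung {\em et al.} \cite{CJSW05} for the linear part of (\ref{SP}).
The quasilinear problem was solved by Pelinovsky \& Schneider \cite{PS13}, who showed that
$U - A = \mathcal{O}(\epsilon)$ in $H^2$ for small solutions $A$. We know of no other proof
of their theorem. They work in the moving frame $(\tau,\xi)$, where they combine four balance
laws into an energy that contains the second time derivative of the error. They then continue
the solution in $H^3$ by means of a blow-up criterion, whose proof takes three more energies.

We go back to the laboratory frame and only rescale it. There (\ref{KG}) is a small perturbation
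of the wave equation, and the ordinary wave energy, applied to the spatial derivative of the
error, takes care of the quasilinear term. What this energy misses is the $L^2$ norm of the error.
That norm is supplied by the energy of the linear Klein--Gordon equation, taken one
derivative below the usual level. At this level the whole nonlinearity can be treated as a
source term. Finally, we solve the Cauchy problem directly in $H^2$, the space in which the error
is measured, so that no blow-up criterion is needed.

For a compact interval $I$ and $m = 2,3$, let
$$
X^m(I) = C(I,H^m(\R)) \cap C^1(I,H^{m-1}(\R)) \cap C^2(I,H^{m-2}(\R)).
$$
Our result is as follows.

\begin{theorem}
\label{theorem-main}
Given $T > 0$ and $M > 0$, there are $\epsilon_0 \in (0,1)$ and $C_0 > 0$ with the following property.
Let $\epsilon \in (0,\epsilon_0)$, let $A \in X^3([0,T])$ be a solution of (\ref{SP}) with
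\begin{equation}
\label{bound-A}
\| A \|_{H^3} + \| A_\tau \|_{H^2} + \| A_{\tau\tau} \|_{H^1} \leq M, \quad \tau \in [0,T],
\end{equation}
and let $U_0 \in H^2(\R)$ and $V_0 \in H^1(\R)$ satisfy
\begin{equation}
\label{bound-data}
\| U_0 - A(0,\cdot) \|_{H^2} + \epsilon \| V_0 - A_\tau(0,\cdot) \|_{H^1} \leq \epsilon.
\end{equation}
Then (\ref{KG-short}) has exactly one solution $U \in X^2([0,T])$ with $U(0,\cdot) = U_0$ and
$U_\tau(0,\cdot) = V_0$, and
\begin{equation}
\label{bound-final}
\sup_{\tau \in [0,T]} \| U(\tau,\cdot) - A(\tau,\cdot) \|_{H^2} \leq C_0 \epsilon.
\end{equation}
\end{theorem}

Theorem 1 of \cite{PS13} is the case of small $\delta$ in the next statement.

\begin{corollary}
\label{corollary-PS}
Given $s > \frac72$, $T > 0$, and $\delta > 0$, there are $\epsilon_0, C_0 > 0$ such that the conclusion
of Theorem \ref{theorem-main} holds for every $\epsilon \in (0,\epsilon_0)$, every solution
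$A \in C([0,T],H^s(\R))$ of (\ref{SP}) with
\begin{equation}
\label{bound-PS}
\sum_{j=0}^3 \sup_{\tau \in [0,T]} \| \partial_\tau^j A(\tau,\cdot) \|_{H^{s-j}} \leq \delta,
\end{equation}
and all $U_0 \in H^3(\R)$, $V_0 \in H^2(\R)$ with
$\| U_0 - A(0,\cdot) \|_{H^2} + \| V_0 - A_\tau(0,\cdot) \|_{H^1} \leq \epsilon$.
\end{corollary}

\begin{remark}
Theorem \ref{theorem-main} requires neither smallness of $A$ nor a bound on $A_{\tau\tau\tau}$, and the
data $(U_0,V_0)$ have one derivative fewer than in \cite{PS13}. As in that paper, the bounds on
$A_\tau$ and $A_{\tau\tau}$ restrict the low frequencies of $A(0,\cdot)$. Sufficient conditions
for them are found in \cite[Section 2]{PS13}.
\end{remark}

\begin{remark}
The individual tools are known. Long-wave limits are commonly studied in the form of a weakly
perturbed wave equation; see \cite{KMP} for the related Ostrovsky equation. Dividing the
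time derivative of the error by the linear dispersion operator is a usual step in justifying
amplitude equations \cite{SU17}. Our higher energy has the form of one that \cite[Lemma 2]{PS13}
applies to the solution itself rather than to the error. The gain of one derivative in the local
theory, for wave equations whose coefficients depend only on the unknown, is known from
\cite{HKM77}. Our contribution is the combination of these tools. The only theorem quoted without
proof is the classical local existence theorem for symmetric hyperbolic systems, and we use it
at fixed $\epsilon$.
\end{remark}

{\bf Organization of the paper:} In Section 2 we change the frame and compute the residual.
Section 3 provides local solutions in $H^2$, and Section 4 contains the energy estimate.
Theorem \ref{theorem-main} and Corollary \ref{corollary-PS} are deduced in Section 5.

{\bf Notations:} We write $\| \cdot \|$ and $\langle \cdot,\cdot \rangle$ for the norm and the inner product
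of $L^2(\R)$, and $\| f \|_{H^s} = \| (1+k^2)^{s/2} \hat f \|$ with the unitary Fourier transform.
Recall that $H^1(\R)$ is an algebra and that $\| f \|_{L^\infty} \leq \| f \|_{H^1}$.
Constants denoted by $C$ or $C_1$ depend only on $M$.

\section{Solutions of the short-pulse equation in the laboratory frame}

Set $\mu = 2\epsilon$, $\theta = t/\mu$, and $y = x/\mu$. Then $\tau = 2\epsilon^2\theta$ and
$\xi = y - \theta$, and the interval $0 \leq \tau \leq T$ becomes
$$
0 \leq \theta \leq \Theta := 2T/\mu^2 .
$$
Let $v$, $a$, and $b$ denote $U$, $A$, and $A_{\tau\tau}$ as functions of $(\theta,y)$. By the chain rule,
$$
\partial_y = \partial_\xi, \quad \partial_\theta = 2\epsilon^2\partial_\tau - \partial_\xi, \quad
\partial_\theta^2 - \partial_y^2 = \mu^2 (\epsilon^2\partial_\tau^2 - \partial_\tau\partial_\xi).
$$
Translations preserve Sobolev norms, and $U \in X^2([0,T])$ if and only if $v \in X^2([0,\Theta])$.
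Equations (\ref{KG-short}) and (\ref{SP}) are equivalent, respectively, to
\begin{align}
\label{eq-v}
v_{\theta\theta} - v_{yy} + \mu^2 v + \mu^2 (v^3)_{yy} &= 0, \\
\label{eq-a}
a_{\theta\theta} - a_{yy} + \mu^2 a + \mu^2 (a^3)_{yy} &= \mu^2 \epsilon^2 b.
\end{align}
From now on we put $K = 2M+1$ and take $\epsilon$ so small that
\begin{equation}
\label{small}
6 \mu^2 K^2 \leq 1.
\end{equation}
In particular $\mu \leq 1$, and (\ref{bound-A}) gives
\begin{equation}
\label{bound-a}
\| a \|_{H^3} \leq M, \quad \| a_\theta \|_{H^1} \leq M, \quad \| b \|_{H^1} \leq M,
\quad \theta \in [0,\Theta].
\end{equation}

\section{Local solutions of the rescaled Klein--Gordon equation}

We use the following form of the local existence theorem for symmetrizable hyperbolic systems;
see \cite[Theorem II]{Kato} and \cite[Theorem 2.1]{Majda}. The Sobolev index is $2 > \frac32$.

\begin{proposition}{\rm \cite{Kato,Majda}}
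\label{prop-Kato}
Let $\Omega \subset \R^n$ be a convex open neighborhood of $0$. Consider the system
$$
Z_\theta = P(Z) Z_y + L Z,
$$
where $L$ is a constant matrix and $P$ is smooth on $\Omega$. Assume that $SP$ is symmetric
for some smooth, symmetric, positive definite matrix function $S$ on $\Omega$.
For every compact $\Omega_1 \subset \Omega$ and every $\rho > 0$, there is $h > 0$ such that
all data with values in $\Omega_1$ and $H^2$ norm at most $\rho$ give rise to a solution
$Z \in C([0,h],H^2) \cap C^1([0,h],H^1)$ with values in a compact subset of $\Omega$.
On any time interval, solutions of this class are uniquely determined by their initial data.
\end{proposition}

\begin{lemma}
\label{lemma-local}
Assume (\ref{small}). There is $h = h(\mu,K) > 0$ such that, whenever
$\| v_0 \|_{H^2} + \| v_1 \|_{H^1} \leq K$, equation (\ref{eq-v}) has a solution $v \in X^2([0,h])$ with
$(v,v_\theta)|_{\theta = 0} = (v_0,v_1)$. Two solutions in $X^2([0,\theta_1])$ that have the
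same data and satisfy $|v| \leq K$ coincide.
\end{lemma}

\begin{proof}
Let $c(v) = 1 - 3\mu^2v^2$ and consider the Maxwell-type system for $Z = (v,p,q)$,
\begin{equation}
\label{system}
v_\theta = p_y + q, \quad p_\theta = c(v) v_y, \quad q_\theta = -\mu^2 v.
\end{equation}
It is symmetrized by $S = {\rm diag}(c(v),1,1)$ on $\Omega = \{ c(v) > 0 \}$. Take the data
$v(0) = v_0$ and $p(0) = q(0) = (1+\partial_y)^{-1} v_1$, so that $p_y(0) + q(0) = v_1$.
Each component has $H^2$ norm at most $K$, and hence the data take values in $[-K,K]^3 \subset \Omega$.
Proposition \ref{prop-Kato} yields a solution on $[0,h]$. Since $v_\theta = p_y + q \in C^1([0,h],L^2)$,
we have $v \in X^2([0,h])$ and $v_{\theta\theta} = (c(v)v_y)_y - \mu^2 v$, which is (\ref{eq-v}).

Conversely, let $v \in X^2([0,\theta_1])$ solve (\ref{eq-v}) with $|v| \leq K$. Define $p \in C^1([0,\theta_1],H^1)$ and
$q \in C^1([0,\theta_1],H^2)$ by integrating the last two equations of (\ref{system}) from the same data.
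Then $v_\theta - p_y - q$ vanishes at $\theta = 0$ and is constant in $\theta$ by (\ref{eq-v}).
Thus (\ref{system}) holds and $p_y = v_\theta - q \in C([0,\theta_1],H^1)$. The uniqueness statement of
Proposition \ref{prop-Kato} now applies to $(v,p,q)$.
\end{proof}

\section{Energy estimate for the error term}

Let $v \in X^2([0,\theta_1])$ be a solution of (\ref{eq-v}) with $\theta_1 \leq \Theta$, and set
$$
r = v - a, \qquad N = \| r \|_{H^2} + \| r_\theta \|_{H^1}.
$$
The operator $\Lambda = (\mu^2 - \partial_y^2)^{1/2}$ has the symbol $(\mu^2+k^2)^{1/2}$, so that
\begin{equation}
\label{Lambda}
\| \Lambda^{-1} f \| \leq \mu^{-1} \| f \|, \qquad \| \Lambda^{-1} f_y \| \leq \| f \|.
\end{equation}
Subtracting (\ref{eq-a}) from (\ref{eq-v}) gives the error equation
\begin{equation}
\label{eq-r}
r_{\theta\theta} + \Lambda^2 r = -\mu^2 F, \qquad F = (v^3 - a^3)_{yy} + \epsilon^2 b.
\end{equation}
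With $c = 1 - 3\mu^2v^2$, we define the energy $E = E_0 + E_1$ by
\begin{equation}
\label{energy}
E_0 = \| r \|^2 + \| \Lambda^{-1} r_\theta \|^2, \qquad
E_1 = \int_\R \left( r_{\theta y}^2 + c\, r_{yy}^2 + \mu^2 r_y^2 \right) dy.
\end{equation}

\begin{lemma}
\label{lemma-energy}
Assume (\ref{small}) and (\ref{bound-a}). If $N \leq 1$ on $[0,\theta_1]$, then $E \in C^1([0,\theta_1])$ and
\begin{equation}
\label{energy-bounds}
N \leq 4 E^{1/2}, \qquad \frac{dE}{d\theta} \leq C_1 \mu^2 (E + \epsilon^2).
\end{equation}
\end{lemma}

\begin{proof}
From $N \leq 1$ and (\ref{bound-a}) we get $\| v \|_{H^2} + \| v_\theta \|_{H^1} \leq K$. Therefore
\begin{equation}
\label{bound-c}
\tfrac12 \leq c \leq 1, \qquad |c_\theta| + |c_y| \leq C\mu^2 .
\end{equation}
The inequalities $(1+k^2)^2 \leq 2 + 2k^4$ and $1 + k^2 \leq (\mu^2+k^2)^{-1} + 2k^2$, the latter
valid for $\mu \leq 1$, give $\| r \|_{H^2}^2 \leq 4E$ and $\| r_\theta \|_{H^1}^2 \leq 2E$.
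This proves the first bound in (\ref{energy-bounds}).

\smallskip
{\em The lower energy.} Pairing (\ref{eq-r}) with $2\Lambda^{-2} r_\theta$, we find
\begin{equation}
\label{balance-0}
\frac{dE_0}{d\theta} = -2\mu^2 \langle \Lambda^{-1} F, \Lambda^{-1} r_\theta \rangle .
\end{equation}
By (\ref{Lambda}) and the identity $v^3 - a^3 = (v^2 + va + a^2) r$,
\begin{equation}
\label{bound-F}
\| \Lambda^{-1} F \| \leq \| v^3 - a^3 \|_{H^1} + \epsilon^2 \mu^{-1} \| b \| \leq C (N + \epsilon).
\end{equation}

{\em The higher energy.} Since $(v^3)_{yy} = 3v^2v_{yy} + 6vv_y^2$, we have $F = 3v^2 r_{yy} + G$ with
$$
G = 3(v+a) a_{yy}\, r + 6 v_y^2\, r + 6a(v_y + a_y)\, r_y + \epsilon^2 b.
$$
Every factor here is continuous in $\theta$ with values in the algebra $H^1$. Hence so is $G$, and
\begin{equation}
\label{bound-G}
\| G \|_{H^1} \leq C (N + \epsilon^2).
\end{equation}
Equation (\ref{eq-r}) reads $r_{\theta\theta} - c\, r_{yy} + \mu^2 r = -\mu^2 G$, so $z = r_y$ satisfies
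\begin{equation}
\label{eq-z}
z_{\theta\theta} - (c z_y)_y + \mu^2 z = -\mu^2 G_y .
\end{equation}
Multiplication by $2z_\theta$ and one integration by parts give
\begin{equation}
\label{balance-1}
\frac{dE_1}{d\theta} = \int_\R c_\theta\, r_{yy}^2 \, dy - 2\mu^2 \langle G_y, r_{\theta y} \rangle ;
\end{equation}
this step is justified below. Adding (\ref{balance-0}) and (\ref{balance-1}), and using (\ref{bound-c}),
(\ref{bound-F}), and (\ref{bound-G}), we obtain
$$
\frac{dE}{d\theta} \leq C\mu^2 \left( E + (N + \epsilon) E^{1/2} \right) \leq C_1 \mu^2 (E + \epsilon^2).
$$

{\em Justification of (\ref{balance-1}).} As $z_\theta$ is only in $L^2$, we use the regularization argument of
Friedrichs \cite{Fr44}. Let $J$ be the convolution in $y$ with $\phi_\eta = \eta^{-1}\phi(\cdot/\eta)$,
where $\phi \in C_c^\infty(\R)$ and $\int \phi = 1$. The function $Jz$ is $C^2$ in $\theta$ with values in
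every $H^m$. It solves (\ref{eq-z}) with the right-hand side $-\mu^2 JG_y + Dz_y$, where
$$
Df = \big( J(cf) - cJf \big)_y = \int_\R \phi_\eta'(y-y') \big( c(y') - c(y) \big) f(y')\, dy' - c_y Jf .
$$
Young's inequality gives $\| Df \| \leq (\| y\phi' \|_{L^1} + \| \phi \|_{L^1}) \| c_y \|_{L^\infty} \| f \|$
for all $\eta > 0$. As $\eta \to 0$, we have $Df \to 0$ in $L^2$ for $f \in H^1$, and hence by density for
every $f \in L^2$. Write the energy identity for $Jz$, integrate it in $\theta$, and let $\eta \to 0$.
Dominated convergence yields the integrated form of (\ref{balance-1}). The right-hand side of
(\ref{balance-1}) is continuous in $\theta$, so $E_1$ is $C^1$ and (\ref{balance-1}) holds.
\end{proof}

\section{Continuation argument and the proof of Theorem \ref{theorem-main}}

Put $C_0 = 10 e^{C_1T}$, and choose $\epsilon_0$ so that (\ref{small}) and $C_0\epsilon \leq \frac12$
hold for all $\epsilon < \epsilon_0$. Let $R_0 = U_0 - A(0,\cdot)$ and $R_1 = V_0 - A_\tau(0,\cdot)$.
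The initial data for the error are
$$
r(0) = R_0, \qquad r_\theta(0) = 2\epsilon^2 R_1 - R_0' .
$$
By (\ref{bound-data}) and (\ref{Lambda}),
$$
N(0) \leq 2\epsilon, \qquad \| \Lambda^{-1} r_\theta(0) \| \leq \epsilon \| R_1 \| + \| R_0 \| \leq \epsilon,
\qquad E(0) \leq \epsilon^2 + N(0)^2 \leq 5\epsilon^2 .
$$

Let $v \in X^2([0,\theta_1])$, $\theta_1 \leq \Theta$, be any solution of (\ref{eq-v}) with the prescribed data.
On every interval $[0,\theta_2] \subset [0,\theta_1]$ where $N \leq 1$, Lemma \ref{lemma-energy} and Gronwall's
inequality give $E + \epsilon^2 \leq 6\epsilon^2 e^{C_1\mu^2\Theta} = 6\epsilon^2 e^{2C_1T}$, and so
\begin{equation}
\label{apriori}
N \leq C_0 \epsilon \leq \tfrac12 .
\end{equation}
Since $N$ is continuous and $N(0) < 1$, it cannot reach the value $1$. Thus (\ref{apriori}) holds on all
of $[0,\theta_1]$, and in particular $\| v \|_{H^2} + \| v_\theta \|_{H^1} \leq K$ there.

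The last bound holds for the data as well. We may therefore apply Lemma \ref{lemma-local} at the times
$0, h, 2h, \dots$, always with the same step $h$, until $\Theta$ is reached. The pieces join to a
solution in $X^2([0,\Theta])$, because $v$ and $v_\theta$ match at the junctions and determine
$v_{\theta\theta}$ through (\ref{eq-v}). Every solution in $X^2([0,\Theta])$ with these data satisfies
$|v| \leq K$, so Lemma \ref{lemma-local} also gives uniqueness. Finally,
$\| U - A \|_{H^2} = \| r \|_{H^2} \leq N$, and (\ref{bound-final}) follows from (\ref{apriori}).
Theorem \ref{theorem-main} is proved. \hfill$\Box$

\medskip
\noindent {\it Proof of Corollary \ref{corollary-PS}.}
For $j = 0,1,2$, condition (\ref{bound-PS}) shows that $\partial_\tau^j A$ is Lipschitz in $\tau$ with values
in $L^2$ and bounded in $H^{s-j}$. Since $s > 3$, it is continuous with values in $H^{3-j}$ by interpolation.
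Hence $A \in X^3([0,T])$, and (\ref{bound-A}) holds with $M = \delta$. The assumption on the data
implies (\ref{bound-data}) because $\epsilon < 1$. Theorem \ref{theorem-main} therefore applies. \hfill$\Box$

\begin{remark}
Under (\ref{bound-PS}), better prepared data give a better rate. Differentiating (\ref{SP}) twice in $\tau$
yields $A_{\tau\tau} = \partial_\xi \big( A_{\tau\tau\tau} - (A^3)_{\tau\tau\xi} \big)$, where the expression
in parentheses is bounded in $L^2$. Then $\| \Lambda^{-1} b \| \leq C$ by (\ref{Lambda}), and $\epsilon$ can be
replaced by $\epsilon^2$ in (\ref{bound-F}) and (\ref{energy-bounds}). If the right-hand side of
(\ref{bound-data}) is also replaced by $\epsilon^2$, the same proof gives (\ref{bound-final}) with
$C_0\epsilon^2$ in place of $C_0\epsilon$.
\end{remark}

\end{document}
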